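\documentclass[11pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[Linear growth of conjugation-invariant norms]{Linear growth of conjugation-invariant norms for random walks and counting measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


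\begin{abstract}
We prove that a random mapping class of length $n$ is not a product of $o(n)$ reducible elements, which answers a question of Calegari and Maher. This follows from a dichotomy for nonelementary random walks with finite first moment on the isometries of a hyperbolic space: the largest conjugation-invariant norm controlled by translation length either stays bounded or grows linearly. We also prove linear growth for counting measures, in particular in every Cayley graph of an acylindrically hyperbolic group.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that a typical element of a group acting on a hyperbolic space cannot be factored efficiently into elements of small translation length, unless all elements can. Lower bounds of this kind usually come from quasimorphisms. We obtain them instead by counting the ways in which a geodesic can cancel against itself, and we carry them from random walks to counting measures using the loop semigroups of Gekhtman--Taylor--Tiozzo \cite{GTT}. This determines the order of growth of reducible length in mapping class groups, of reflection length in Coxeter groups, and of the fragmentation norm along certain random walks of surface diffeomorphisms.

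\subsection*{Motivation}

Many natural measures of complexity are word lengths $\|\cdot\|_E$ with respect to an infinite, conjugation-invariant set $E$; see Burago--Ivanov--Polterovich \cite{BIP}. If $\phi$ is a homogeneous quasimorphism of defect $D$ and $|\phi|\le D'$ on $E$, then
\[
\|g\|_E \ge \frac{|\phi(g)|}{D+D'}.
\]
By Bavard duality \cite{Bavard}, for $g$ in the commutator subgroup the right-hand side never exceeds twice the stable commutator length $\scl(g)$.

Calegari--Maher \cite{CM} proved that $\scl$ has order $n/\log n$ along symmetric, finitely supported, nonelementary random walks on a mapping class group. With the same quasimorphisms they showed that at least $cn/\log n$ reducible elements are needed to write the $n$th position of the walk. They then asked whether there is an upper bound of the same order \cite[Section 1.5]{CM}. Their motivation was that short factorizations would help in constructing random area-preserving maps as limits of random braids. Quasimorphisms cannot improve their bound. We show that the true order is nevertheless $n$.

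The closest earlier result that we know concerns a free group, with $E$ the set of conjugates of a basis and their inverses. There $\|\cdot\|_E$ is computed by noncrossing matchings of inverse letters (see \cite{BGKM}), and Gadgil--Krishnapur \cite{GK} proved that it grows linearly on random words. Their argument uses exact cancellation of independent letters. In our setting:
\begin{enumerate}
\item the factors may range over infinitely many conjugacy classes;
\item cancellation is only approximate, while the total error must be kept linear in the number of factors;
\item the action need not be proper, so a geodesic does not determine a word.
\end{enumerate}

\subsection*{Main results}

Let $G$ be a group acting by isometries on a geodesic hyperbolic space $(X,d)$ with base point $o$. Write $|g|=d(o,go)$, and let $\tau(g)=\lim |g^n|/n$ be the translation length. We consider
\[
\|g\|_X := \inf\Big\{ \sum_{i=1}^k \big(1+\tau(e_i)\big) \ : \ g=e_1\cdots e_k,\ e_i\in G \Big\},
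\qquad
\|g\|_X^{\st} := \lim_{N\to\infty}\frac{\|g^N\|_X}{N}.
\]
Thus $\|\cdot\|_X$ is the largest conjugation-invariant norm bounded by $1+\tau$. If $\tau\le r$ on $E$, then
\begin{equation}\label{E:compare}
\|g^N\|_E\ \ge\ \frac{N}{1+r}\,\|g\|_X^{\st} \qquad\text{for all } N\ge1 .
\end{equation}

A subsemigroup of $G$ is \emph{nonelementary} if it contains two loxodromics with disjoint pairs of fixed points. Let $\mu$ be a countably supported probability measure on $G$, and let $w_n=g_1\cdots g_n$ be the random walk with independent steps of law $\mu$.

\begin{theorem}\label{T:walk}
Suppose that the semigroup $H$ generated by the support of $\mu$ is nonelementary and that $\EE|g_1|<\infty$. Then exactly one of the following holds.
\begin{enumerate}
\item The norm $\|\cdot\|_X$ is bounded on $H$.
\item There are $\ell,c>0$ such that, almost surely,
\[
\lim_{n\to\infty}\frac{\|w_n\|_X}{n}=\ell \qquad\text{and}\qquad \liminf_{n\to\infty}\frac{\|w_n\|_X^{\st}}{n}> c .
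\]
If $|g_1|$ has a finite exponential moment, then $\PP(\|w_n\|_X^{\st}\le cn)$ also decays exponentially.
\end{enumerate}
The second case occurs whenever $H$ contains a WPD element, or two loxodromics which are inequivalent in the sense of Bestvina--Fujiwara.
\end{theorem}

The terms in the last sentence are recalled in Section \ref{S:equiv}. The first case does occur: in $\mathrm{PSL}_2(\R)$, each hyperbolic element is a product of two half-turns.

We next sample uniformly from the sphere $S_n$ of radius $n$ for a finite symmetric generating set $S$. Thick geodesic combings are defined in Section \ref{S:graphs}; they exist, for instance, for every generating set of a hyperbolic group.

\begin{theorem}\label{T:thick}
Suppose that $(G,S)$ has a thick geodesic combing, that the action on $X$ is nonelementary, and that $\|\cdot\|_X$ is unbounded. Let $\|\cdot\|$ be a conjugation-invariant norm which is at least a positive multiple of $\|\cdot\|_X$. Then there are $\ell,c>0$ such that, for every $\eta>0$,
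\[
\frac{1}{\# S_n}\,\#\Big\{ g\in S_n \ :\ \big|\,\|g\|-\ell n\,\big|>\eta n \ \text{ or }\ \|g\|_X^{\st}\le cn \Big\}
\]
decays exponentially in $n$.
\end{theorem}

For acylindrical actions the lower bound needs no combing, although we do not prove convergence in this generality.

\begin{theorem}\label{T:cayley}
Suppose that the action of $G$ on $X$ is nonelementary and acylindrical. For every finite symmetric generating set there is $c>0$ such that, for all large $n$,
\[
\#\big\{ g\in S_n \ :\ \|g\|_X^{\st}\le cn \big\}\le e^{-cn}\,\# S_n .
\]
\end{theorem}

\subsection*{Applications}

We list some consequences, which are proved in Section \ref{S:apps}.

\subsubsection*{Reducible length of mapping classes}
Let $\Sigma$ be an orientable surface of genus $k$ with $p$ punctures, where $3k-3+p\ge2$. For $g\in\Mod(\Sigma)$, let $\red(g)$ be the least number of reducible elements whose product is $g$.

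\begin{theorem}\label{T:mcg}
Let $\mu$ be a finitely supported probability measure on $\Mod(\Sigma)$ whose support generates a semigroup containing two independent pseudo-Anosov elements. Then $\red(w_n)/n$ converges almost surely to a positive constant. Moreover, there is $c>0$ such that, outside an event of exponentially small probability,
\[
\red(w_n^N)\ge cnN \qquad\text{for all } N\ge 1.
\]
For any finite symmetric generating set, such an inequality also holds for all but an exponentially small proportion of the elements of $S_n$.
\end{theorem}

This answers the question of Calegari--Maher in the negative. Together with their upper bound for $\scl$, it shows that in a closed surface of genus at least $3$ the stable reducible length is not bounded by any multiple of $\scl$. So Bavard duality has no analogue for reducible length, even up to constants.

\subsubsection*{Bi-invariant word metrics}
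Let $\|\cdot\|_{\mathrm{bi}}$ be the word length with respect to all conjugates of elements of $S$.

\begin{theorem}\label{T:bi}
Let $G$ be acylindrically hyperbolic, with any finite symmetric generating set $S$. There is $c>0$ such that $\|g\|_{\mathrm{bi}}\ge cn$ for all but an exponentially small proportion of $g\in S_n$. This applies to reflection length in an irreducible Coxeter group of finite rank which is neither spherical nor affine.
\end{theorem}

For these Coxeter groups, reflection length was shown to be unbounded by Duszenko \cite{Dus}.

\subsubsection*{Products of simple loops}
Calegari \cite{Cal} showed that a surface group has infinite diameter with respect to its simple loops. We obtain a law of large numbers.

\begin{theorem}\label{T:simple}
Let $\Sigma$ be a closed orientable surface of genus at least $2$, and let $E\subset\pi_1(\Sigma)$ consist of the loops freely homotopic to simple closed curves. For any finite symmetric generating set, if $g$ is uniform in $S_n$, then $\|g\|_E/n$ converges in probability to a positive constant.
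\end{theorem}

\subsubsection*{Automorphisms and diffeomorphisms}
The last application uses actions which are not assumed to be acylindrical.

\begin{theorem}\label{T:other}
In both of the following cases, $\|w_n\|_E/n$ converges almost surely to a positive constant.
\begin{enumerate}
\item $G=\Out(F_r)$ with $r\ge3$, the set $E$ consists of the elements which are not fully irreducible, and the support of $\mu$ is finite and generates $G$ as a semigroup.
\item $G=\Diff_0(\Sigma)$ with $\Sigma$ as in Theorem \ref{T:simple}, the set $E$ consists of the elements supported in a disk, and the support of $\mu$ is finite and contains a certain pair $f_1,f_2$ depending only on $\Sigma$.
\end{enumerate}
\end{theorem}

\subsection*{From quasimorphisms to matchings}

A product of $k$ commutators bounds a surface of genus $k$, whereas a product of $k$ elements of small translation length bounds a \emph{planar} surface. There are superexponentially many ways to glue a surface of genus $k$, but only exponentially many planar patterns. Quasimorphisms do not see this difference, and our proof exploits it in four steps.

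\begin{enumerate}
\item If $\|g\|_X^{\st}\le k$, then a definite proportion of the geodesic $[o,go]$ is matched with itself, in the reverse direction, by $O(k)$ noncrossing pairs of segments.

\item If $k\le \eps n$, such a matching is cheap to describe, and it allows a definite proportion of the steps of a random walk to be read off from earlier steps. This is unlikely, which gives Theorem \ref{T:walk}.

\item For counting measures we use the main idea of \cite{GTT}. The loops at a vertex of the combing are positions of a random walk, and by thickness every element is a bounded perturbation of a loop. This walk is not symmetric and has unbounded steps, which is why we need Theorem \ref{T:walk} in the generality stated.

\item For acylindrical actions, matched segments give repeated subwords of a geodesic word, and these can be counted directly.
\end{enumerate}

Step (1) belongs to a line of arguments on surface diagrams going back to Culler \cite{Culler} and Olshanskii \cite{Ol1}. See Chakraborty--Choi--Nag \cite{CCN} for a recent count of the elements of fixed genus in hyperbolic groups. Here the number of factors grows with $n$, so the linear dependence on $k$ is essential.

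\section{Background}

\subsection{Hyperbolic spaces}

We fix $\delta\ge1$ such that the map from any geodesic triangle in $X$ to its comparison tripod has fibers of diameter at most $\delta$. We write $O(\delta)$ for a quantity bounded by a universal multiple of $\delta$, and $(x,y)_z$ for the Gromov product. Let $\gamma_g\colon[0,|g|]\to X$ be a geodesic from $o$ to $go$. We use the following standard facts; see \cite{CDP}.

\begin{itemize}
\item[(H1)] Let $[y,z]$ be a geodesic, let $s=(x,z)_y$ and $t=(w,z)_y$, and suppose $t\ge s+100\delta$. Then $(x,w)_y=s+O(\delta)$. For $s\le u\le t$, the point of $[y,z]$ at distance $u$ from $y$ is within $O(\delta)$ of the point of $[x,w]$ at distance $d(x,y)+u-2s$ from $x$.

\item[(H2)] Suppose $(y_{i-1},y_{i+1})_{y_i}\le\kappa$ and $d(y_i,y_{i+1})\ge2\kappa+100\delta$ for all $i$. Then $(y_i)$ spans a quasigeodesic, and $[y_i,y_j]$ follows the intermediate segments in order, up to an error $O(\kappa+\delta)$.

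\item[(H3)] Every isometry $g$ moves some point by at most $\tau(g)+O(\delta)$. Every loxodromic $f$ has an \emph{axis}, that is, a map $\alpha\colon\R\to X$ with $\alpha(t+\tau(f))=f\alpha(t)$ and $d(\alpha(s),\alpha(t))=|s-t|+O(\delta)$.

\item[(H4)] A nonelementary semigroup contains three pairwise independent loxodromics $\phi_1,\phi_2,\phi_3$. There is $\kappa$ such that for all $M\ge1$ and $x,y\in X$, some $\phi\in\{\phi_1^M,\phi_2^M,\phi_3^M\}$ satisfies $(x,\phi o)_o\le\kappa$ and $(\phi^{-1}o,y)_o\le\kappa$.
\end{itemize}

Two paths $\beta,\beta'\colon[0,l]\to X$ are \emph{$R$-parallel} if there is $h\in G$ with $d(\beta(t),h\beta'(t))\le R$ for all $t$. They are \emph{$R$-opposite} if $\beta$ is $R$-parallel to the reverse of $\beta'$.

\subsection{Norms along random walks}

A \emph{norm} will always be conjugation-invariant, and may vanish on nontrivial elements. Its stabilization is $\|g\|^{\st}=\lim\|g^N\|/N=\inf\|g^N\|/N$. Since $uaw=(uab^{-1}u^{-1})\,ubw$, we have
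\begin{equation}\label{E:lip}
|\psi(uaw)-\psi(ubw)|\le\|a\|+\|b\|
\end{equation}
for $\psi=\|\cdot\|$. Applying this to each factor of a power gives \eqref{E:lip} for $\psi=\|\cdot\|^{\st}$ as well.

\begin{lemma}\label{L:conc}
Suppose $\EE\|g_1\|<\infty$, and let $\psi$ be $\|\cdot\|$ or $\|\cdot\|^{\st}$. Then $\psi(w_n)-\EE\psi(w_n)=o(n)$ almost surely. If $\|g_1\|$ has a finite exponential moment, then $\PP(|\psi(w_n)-\EE\psi(w_n)|>\eta n)$ decays exponentially for every $\eta>0$. Moreover, $\EE\|w_n\|/n$ converges.
\end{lemma}

\begin{proof}
Choose $A$ with $\EE\big[\|g_1\|\,1_{\|g_1\|>A}\big]<\eta/4$, and obtain $w_n'$ from $w_n$ by deleting the steps of norm greater than $A$. By \eqref{E:lip} and McDiarmid's inequality, $\PP(|\psi(w_n')-\EE\psi(w_n')|>\eta n/4)$ decays exponentially. Also,
\[
|\psi(w_n)-\psi(w_n')|\le\sum_{t\le n}\|g_t\|\,1_{\|g_t\|>A}.
\]
This sum has mean less than $\eta n/4$, and almost surely it is eventually less than $\eta n/2$. Under an exponential moment, it exceeds $\eta n/2$ with exponentially small probability. The last claim follows from subadditivity.
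\end{proof}

We also use the following results of Maher--Tiozzo \cite[Theorems 1.1 and 1.2]{MT}. If the support of $\mu$ generates a nonelementary semigroup, then $w_no$ converges almost surely to a boundary point, whose law has no atoms, and $\liminf|w_n|/n$ is almost surely at least a positive constant. The separability assumption made there is harmless, because the support generates a countable group; see \cite[Remark 4]{GST}.

\subsection{Combings and loop semigroups}\label{S:graphs}

We follow \cite{GTT}. A \emph{geodesic combing} of $(G,S)$ is a finite directed graph $\Gamma$ with edges labeled by $S$ and with an initial vertex from which all vertices can be reached. Every path is required to spell a geodesic word, and the paths from the initial vertex must evaluate bijectively onto $G$. We write $\overline l$ for the evaluation of a path $l$.

Let $\lambda$ be the spectral radius of $\Gamma$. A strongly connected component is \emph{maximal} if it has spectral radius $\lambda$. The loops at a vertex $v$ form the \emph{loop semigroup} $\Gamma_v$, which is freely generated by the \emph{prime} loops, those that return to $v$ only at their end. The combing is \emph{thick} if, for each $v$ in a maximal component, there is a finite set $B$ with $G=B\,\overline\Gamma_v\,B$.

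We need two facts from \cite[Sections 2.1 and 8]{GTT}. If the combing is thick and $G$ is nonelementary, then so is $\overline\Gamma_v$. Hyperbolic groups have thick geodesic combings for all finite generating sets.

\section{Matchings of geodesics}

A \emph{matching} of an interval or a circle is a finite family of pairs $\{I,J\}$ of subintervals of equal positive length. We require that all these intervals have disjoint interiors, and that no two pairs are linked, that is, occur in the order $I,I',J,J'$. We denote by $y\mapsto y'$ the orientation-reversing isometry exchanging the two intervals of a pair.

For a geodesic polygon $\beta$, parameterized by arc length, a pair is an \emph{$R$-band} if each of its intervals lies in a single side and $d(\beta(y),\beta(y'))\le R$ for all $y\in I$.

\subsection{Polygons}

The following lemma is proved by balanced cutting, a method due to Olshanskii \cite{Ol2}.

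\begin{lemma}\label{L:polygon}
There are $R,C$, depending only on $\delta$, such that every geodesic polygon with $P\ge3$ sides has a matching by at most $CP$ $R$-bands which leaves length at most $CP$ uncovered.
\end{lemma}

\begin{proof}
Fix a large $P_0$, specified below, and put $R=P_0\delta$. The \emph{cost} of a matching by $R$-bands is its number of pairs plus the uncovered length. We show by induction that there is a matching of cost at most $C(P-\sqrt P)$.

If $P\le P_0$, triangulate the polygon by geodesic diagonals. In each triangle, join the points with the same image in the comparison tripod. Starting from a generic boundary point and following these arcs across diagonals, we cross each triangle at most once and arrive at another side. The paths joining two given sides form a single $R$-band, and different paths do not cross. This gives a matching of cost at most $P_0^2$, which suffices if $C$ is large.

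Suppose $P>P_0$. Divide the polygon into four consecutive arcs with at least $\lfloor P/4\rfloor$ sides each. The geodesic joining the ends of an arc lies within $\delta(\log_2P+1)$ of that arc. These four geodesics form a quadrilateral, in which some two opposite sides come within $4\delta$ of each other. Hence two opposite arcs are joined by a geodesic chord of length $O(\delta)\log P$. It cuts the polygon into polygons with $P_1$ and $P_2$ sides, where
\[
P\le P_1+P_2\le P+4,\qquad P/5\le P_i<P .
\]
In particular $\sqrt{P_1}+\sqrt{P_2}\ge\frac43\sqrt P$. Take matchings of the two polygons and discard the bands which use the chord. The result is a matching of the original polygon, of cost at most
\[
C\Big(P+4-\tfrac43\sqrt P\Big)+O(\delta)\log P .
\]
If $P_0$ is large in terms of $\delta$, this is at most $C(P-\sqrt P)$ for every $C\ge1$.
\end{proof}

\subsection{Products}

\begin{lemma}\label{L:product}
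There are $R,C$, depending only on $\delta$, with the following property. Suppose that $g^N=e_1\cdots e_k$ with $k\ge1$, and put $K=N+\sum_i(1+\tau(e_i))$. Let $\beta$ be the concatenation of $\gamma_g,\,g\gamma_g,\dots,g^{N-1}\gamma_g$. Then $\beta$ has a matching by at most $CK$ $R$-opposite pairs, each of whose intervals lies in one of these $N$ segments, which leaves length at most $CK$ uncovered.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a disk with $k$ holes. Map $\pi_1(\Sigma)$ to $G$ by sending the standard loops around the holes to $e_1,\dots,e_k$, so that the outer boundary goes to $g^N$. By (H3), choose $x_i$ with $d(x_i,e_ix_i)\le\tau(e_i)+O(\delta)$. There is an equivariant map $F$ from the boundary of the universal cover $\widetilde\Sigma$ to $X$ which reads translates of $\beta$ along the outer boundary, and translates of $[x_i,e_ix_i]$ along the $i$th hole. Mark the point of the $i$th hole corresponding to $x_i$.

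A \emph{cut system} consists of $k$ embedded arcs with disjoint interiors, the $i$th running from some point of the outer boundary to the $i$th marked point. Cutting along a cut system gives a disk. The \emph{length} of an arc is the distance between the $F$-images of the endpoints of a lift. Choose a cut system whose total length is within $1$ of the infimum, and extend $F$ equivariantly by mapping the lifted arcs to geodesics.

Let $\Delta$ be a lift of the complementary disk. Then $F(\partial\Delta)$ is a geodesic polygon. It has at most $N+k$ \emph{outer} sides, which are translates of the successive pieces of $\beta$, together with $2k$ \emph{arc} sides and $k$ \emph{hole} sides. Apply Lemma \ref{L:polygon} to this polygon.

We claim that a band joining an arc side to an outer side has length at most $R+1$. Let $a$ be a point of the band on the arc side, and let $z$ be its partner. Replace the part of the arc between the outer boundary and $a$ by a chord of $\Delta$ from $z$ to $a$. This produces another cut system. If $b$ is the outer end of the old arc, the total length has decreased by at least $d(F(b),F(a))-R$. Hence $d(F(b),F(a))\le R+1$, which proves the claim.

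The hole sides have total length $O(\delta)K$. So if we keep only the bands between outer sides, the uncovered length on the outer sides is still at most a constant times $K$. Each remaining band gives an $R$-opposite pair in $\beta$. These pairs are unlinked, because the outer sides occur along $\partial\Delta$ in the same cyclic order as along the outer boundary.
\end{proof}

We now pass from a high power of $g$ to $g$ itself. A set of real numbers is \emph{separated} if distinct points are at distance at least $1$.

\begin{proposition}\label{P:match}
There are $R,C$, depending only on $\delta$, with the following property. Let $g\in G$, put $K=1+\|g\|_X^{\st}$, and let $Y\subset[0,|g|]$ be separated with $\#Y\ge CK$. Then $\gamma_g$ has a matching by at most $CK$ $R$-opposite pairs which covers at least $\#Y/30$ points of $Y$.
\end{proposition}

\begin{proof}
For large $N$, there is a factorization of $g^N$ with $\sum(1+\tau(e_i))\le NK$. Lemma \ref{L:product} gives a matching of $\beta$ with at most $C_1NK$ pairs and uncovered length at most $C_1NK$, where $C_1\ge1$. Mark a copy of $Y$ in each of the $N$ segments. At most $4C_1NK$ marked points are uncovered. So if $C$ is large, at least $N\#Y/2$ are covered.

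Sort the pairs into classes according to the one or two segments which contain them. There are at most $N$ classes using a single segment. The other classes correspond to noncrossing chords among $N$ points of a circle, so there are at most $2N$ of them. The classes covering fewer than $\#Y/12$ marked points therefore cover at most $N\#Y/4$ in total. No class covers more than $2\#Y$, so at least $N/8$ classes cover $\#Y/12$ or more. One of these has at most $8C_1K$ pairs.

If this class uses a single segment, we are done. Otherwise its pairs are nested, so $y\mapsto y'$ is an order-reversing partial map from one copy of $[0,|g|]$ to another. Identify the two copies, and split the map into the part where $y\le y'$ and the part where $y\ge y'$. This divides at most one pair. In the first part, every $y$ precedes every $y'$, so this part is a matching of $[0,|g|]$; the same is true of the second part. One of the two covers at least $\#Y/24-3\ge\#Y/30$ points of $Y$.
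\end{proof}

\begin{remark}\label{R:count}
We may make all endpoints of a matching integers by shrinking the intervals by at most $2$ at each end, dropping those of length less than $2$, and increasing $R$ by $1$. From now on, $R$ includes this increase.

For an integer $D$, there are at most $4^q\binom{D+4q}{4q}$ matchings of $[0,D]$ with $q$ pairs and integer endpoints. This bound remains valid if we allow intervals of unequal or zero length. Hence, for fixed $A$ and large $n$, there are at most $e^{\theta(\eps)n}$ such matchings of $[0,An]$ with $O(\eps n)$ pairs, where $\theta(\eps)\to0$ as $\eps\to0$.
\end{remark}

\section{The dichotomy for random walks}

\subsection{Equivalent loxodromics}\label{S:equiv}

Following Bestvina--Fujiwara \cite{BF}, we write $f\sim f'$ if, for some $R'$, the axes of the loxodromics $f$ and $f'$ have arbitrarily long $R'$-parallel subsegments. By hyperbolicity, one may then take $R'=O(\delta)$. Axes are periodic, so $f\sim f'$ means that \emph{every} subsegment of one axis is $O(\delta)$-parallel to a subsegment of the other. In particular, $\sim$ is an equivalence relation, and it is preserved by taking inverses.

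A loxodromic $f$ is \emph{WPD} if, for every $R'$, there is $M$ such that only finitely many elements of $G$ move both $o$ and $f^Mo$ by at most $R'$. In that case, for every $R'$ there is $L$ such that any element moving a length $L$ subsegment of the axis into the $R'$-neighborhood of the axis preserves the pair of fixed points of $f$; see \cite{BF} and \cite[Section 6]{DGO}.

\begin{lemma}\label{L:cases}
Let $H\subset G$ be a nonelementary semigroup. At least one of the following holds:
\begin{enumerate}
\item[(a)] $\|\cdot\|_X$ is bounded on $H$;
\item[(b)] there is $c>0$ with $\|g\|_X^{\st}\ge c|g|-1$ for all $g\in H$;
\item[(c)] $H$ contains loxodromics $f_1\not\sim f_2$.
\end{enumerate}
If $H$ contains a WPD element, then \textup{(c)} holds.
\end{lemma}

\begin{proof}
By (H4) and (H2), there are a finite set $\Phi\subset H$ and a constant $\kappa_1$ with the following property. If $|g|\ge\kappa_1$, then for some $\phi\in\Phi$ the element $g\phi$ is loxodromic, and $\gamma_g$ is $\kappa_1$-parallel to a subsegment of its axis. Suppose that (c) fails, so that all loxodromics in $H$ are equivalent to a single $f$.

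Assume first that $f\sim f^{-1}$. Then every loxodromic $u\in H$ satisfies $u\sim u^{-1}$. Let $\alpha$ be its axis and $\tau=\tau(u)$. There are $h\in G$ and $s,s'\in\R$ such that $h\alpha(s+t)$ is within $O(\delta)$ of $\alpha(s'-t)$ for $|t|\le\tau$. Multiplying $h$ on both sides by powers of $u$, we may assume $s,s'\in[0,\tau]$. Then $h$ moves $\alpha((s+s')/2)$ by $O(\delta)$, and $uh$ moves $\alpha((s+s'+\tau)/2)$ by $O(\delta)$. Since $u=(uh)h^{-1}$, we get $\|u\|_X=O(\delta)$. Taking $u=g\phi$ gives (a).

Assume now that $f\not\sim f^{-1}$. For $g\in H$ with $|g|\ge\kappa_1$, the segment $\gamma_g$ is $(\kappa_1+O(\delta))$-parallel to a subsegment of the axis of $f$. So the lengths of $R$-opposite pairs in $\gamma_g$ are bounded independently of $g$. Proposition \ref{P:match}, with $Y=\Z\cap[0,|g|]$, now bounds $|g|$ by a constant times $1+\|g\|_X^{\st}$. This gives (b).

Finally, let $f\in H$ be WPD. By (H4), some loxodromic $f'\in H$ is independent of $f$. For large $M$, the element $f^Mf'^M$ is loxodromic by (H2), and its axis follows $\gamma_{f^M}$ and then $f^M\gamma_{f'^M}$, up to an error independent of $M$. If $f^Mf'^M\sim f$, then a translate of the axis of $f$ follows both segments as well. For large $M$, since it follows $\gamma_{f^M}$, this translate has the same pair of endpoints as the axis of $f$. Thus $\gamma_{f'^M}$ stays at a distance from the axis of $f$ which is bounded independently of $M$. For large $M$ this contradicts independence.
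\end{proof}

\subsection{Recovering steps from a matching}

The use of steps which can be switched between two values is inspired by the pivotal times of Gou\"ezel \cite{Gou}, though we need none of his estimates.

\begin{proposition}\label{P:speed}
In the setting of Theorem \ref{T:walk}, suppose that $H$ contains loxodromics $f_1\not\sim f_2$. Then $\liminf\EE\|w_n\|_X^{\st}/n>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: free times.}
Fix $0<\eta<1/100$ so small that $\sum_{j\le3\eta m}\binom mj\le2^{m/200}$ for all $m$. Almost surely, $w_no$ converges to a boundary point which is not a fixed point of $f_1$ or $f_2$. The same is true of the reflected walk, whose steps are distributed as $g_1^{-1}$. We can therefore choose $L$, large compared with $\delta$, such that:
\begin{itemize}
\item with probability at least $1-\eta/2$, we have $(w_uo,f_i^jo)_o\le L/2$ for all $u\ge0$, $j\in\Z$ and $i=1,2$, and likewise for the reflected walk;
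\item for $j,j'>0$, no length $L$ subsegment of $\gamma_{f_1^j}$ is $R_1$-parallel to a subsegment of $\gamma_{f_2^{j'}}$, where $R_1=2R+O(\delta)$ is the constant arising in Step 4.
\end{itemize}
Choose positive powers $a_i$ of $f_i$, with $|a_i|\ge10L$, which lie in the support of the same convolution power of $\mu$. By \eqref{E:lip}, we may replace $\mu$ by this power. Then
\[
\mu=\tfrac p2(\delta_{a_1}+\delta_{a_2})+(1-p)\mu'
\]
for some $p>0$ and some probability measure $\mu'$. So we may sample the walk by declaring each time $t\le n$ to be \emph{free} with probability $p$, independently. At a free time, a fair bit selects the step $a_1$ or $a_2$. At the other times, the step has law $\mu'$. Let $m$ be the number of free times.

\smallskip
\emph{Step 2: good times.}
Call a free time $t$ \emph{good} if
\[
(w_uo,w_to)_{w_{t-1}o}\le L/2\quad(0\le u<t),\qquad (w_{t-1}o,w_uo)_{w_to}\le L/2\quad(t\le u\le n),
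\]
and \emph{bad} otherwise. The past and the future of $t$ are independent of the step at $t$. So, given that $t$ is free, it is good with probability at least $1-\eta$. Put $A=1+\EE|g_1|$. By Markov's inequality and the law of large numbers, for large $n$ the event
\begin{equation}\label{E:regular}
m\ge pn/2,\qquad \text{at most $3\eta m$ free times are bad},\qquad |w_n|\le An
\end{equation}
has probability at least $1/2$.

Write $\gamma=\gamma_{w_n}$ and $y_t=|w_{t-1}|$. For a good time $t$, apply (H1) to the segment $w_{t-1}\gamma_{g_t}$, with $x=o$ and $w=w_uo$. This gives:
\begin{enumerate}
\item[(i)] the restriction of $\gamma$ to $[y_t+L,y_t+2L]$ is defined, and is $O(\delta)$-parallel to a subsegment of $\gamma_{g_t}$;
\item[(ii)] $d(\gamma(y),\gamma_{w_{t-1}}(y))\le\delta$ for $0\le y\le y_t-L$;
\item[(iii)] $|w_u|\ge y_t+L$ for $t\le u\le n$;
\item[(iv)] $|w_n|-|w_t^{-1}w_n|$ lies between $y_t$ and $y_t+|g_t|$.
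\end{enumerate}
By (iii), the points $y_t$ for good $t$ are distinct and form a separated set $Y$.

\smallskip
\emph{Step 3: the matching.}
Suppose that \eqref{E:regular} holds and $\|w_n\|_X^{\st}\le\eps n$, where $\eps$ is small and $n$ is large. Then $\#Y\ge0.9m$. Proposition \ref{P:match} gives a matching of $\gamma$ by $O(\eps n)$ $R$-opposite pairs, covering at least $0.03m$ points of $Y$. Put $Q=10L+\max|a_i|$. If $\eps$ is small, at most $0.01m$ points of $Y$ are within $Q$ of an endpoint of the matching.

Each pair has a left and a right interval. So either the right intervals or the left intervals contain the $Q$-neighborhoods of $m/100$ points of $Y$. Reading the walk backwards exchanges left and right, and preserves the free and the good times. By (iv), it displaces the points of $Y$ along $\gamma$ by at most $\max|a_i|$. By this symmetry and Remark \ref{R:count}, it suffices to bound the probability that \eqref{E:regular} holds together with the following event:
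\begin{itemize}
\item[$(*)$] $\gamma$ has a matching $\Pi$ by $O(\eps n)$ $R$-opposite pairs with integer endpoints, such that $[y_t-L,y_t+2L]$ lies in a right interval of $\Pi$ for at least $m/100$ good times $t$.
\end{itemize}

\smallskip
\emph{Step 4: counting.}
Condition on the set of free times and on all other steps. What remains is a uniform string of $m$ bits. Fix $\Pi$, as a family of pairs of intervals in $[0,An]$, and fix the set $Z$ of bad free times. There are at most $e^{\theta(\eps)n}2^{m/200}$ choices. Call a string \emph{compatible} if its set of bad times is $Z$ and it satisfies $(*)$ with this $\Pi$.

Call a free time $t$ \emph{forced} if $t\notin Z$ and $[y_t-L,y_t+2L]$ lies in a right interval of $\Pi$. Whether $t$ is forced depends only on $\Pi$, $Z$, and the bits before $t$.

We claim that two compatible strings cannot differ for the first time at a forced time $t$. Suppose they do, and let $\gamma,\widetilde\gamma$ be their geodesics. The strings have the same $w_{t-1}$, hence the same $y_t$. The partner of $[y_t+L,y_t+2L]$ under $\Pi$ lies in a left interval, and hence in $[0,y_t-L]$. By (ii), the geodesics $\gamma$ and $\widetilde\gamma$ are $2\delta$-close there. Therefore their restrictions to $[y_t+L,y_t+2L]$ are $(2R+2\delta)$-parallel. By (i), subsegments of $\gamma_{a_1}$ and $\gamma_{a_2}$ of length $L$ are $(2R+O(\delta))$-parallel. This contradicts the choice of $L$.

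It follows that a compatible string is determined by the list of its unforced bits. This list has length at most $0.99m$, so there are at most $2^{0.99m+1}$ compatible strings. The conditional probability of \eqref{E:regular} and $(*)$ is therefore at most
\[
2\,e^{\theta(\eps)n}\,2^{-m/200}.
\]
Since $m\ge pn/2$, this tends to $0$ if $\eps$ is small. Hence $\PP(\|w_n\|_X^{\st}>\eps n)\ge1/2-o(1)$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:walk}]
The two cases are mutually exclusive. If $\|\cdot\|_X$ is unbounded on $H$, then (b) or (c) of Lemma \ref{L:cases} holds. In both cases $\liminf\EE\|w_n\|_X^{\st}/n>0$: in case (b) by positive drift and Fatou's lemma, and in case (c) by Proposition \ref{P:speed}. Since
\[
\|g\|_X^{\st}\le\|g\|_X\le1+|g|,
\]
Lemma \ref{L:conc} gives all the assertions in (2). The last sentence of the theorem follows in the same way from Proposition \ref{P:speed} and the last sentence of Lemma \ref{L:cases}.
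\end{proof}

\begin{remark}\label{R:other}
In case (2), let $\|\cdot\|$ be any norm which is at least a positive multiple of $\|\cdot\|_X$, with $\EE\|g_1\|<\infty$. By Lemma \ref{L:conc}, $\|w_n\|/n$ converges almost surely to a positive constant, namely $\lim\EE\|w_n\|/n$.
\end{remark}

\section{Counting measures and the loop semigroup}

\begin{proof}[Proof of Theorem \ref{T:thick}]
Fix a vertex $v$ in a maximal component. Give each prime loop at $v$ of length $j$ the weight $\lambda^{-j}$. By Perron--Frobenius theory, this is a probability measure, namely the first return law of the Markov chain of maximal entropy on the component. Its length has an exponential tail; let $b$ be the mean length. Let $l_1,l_2,\dots$ be independent prime loops with this law, and put $w_k=\overline l_1\cdots\overline l_k$.

The semigroup $\overline\Gamma_v$ is nonelementary. Since $G=B\,\overline\Gamma_v\,B$ with $B$ finite, $\|\cdot\|_X$ is unbounded on it. Both $|\cdot|$ and $\|\cdot\|$ are bounded by multiples of word length, so the steps have finite exponential moments. By Theorem \ref{T:walk}, Remark \ref{R:other} and Lemma \ref{L:conc}, there are $a,c_1>0$ such that for each $\eta'>0$,
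\begin{equation}\label{E:loopwalk}
\PP\Big(\big|\,\|w_k\|-ak\,\big|>\eta'k\ \text{ or }\ \|w_k\|_X^{\st}\le c_1k\Big)
\end{equation}
decays exponentially in $k$.

Put $\ell=a/b$. Call a loop $l$ of length $n$ \emph{atypical} if $|\,\|\overline l\|-\ell n|>\eta n/2$ or $\|\overline l\|_X^{\st}\le c_1n/2b$. A loop of length $n$ is a product of prime loops in exactly one way. If it has $k$ prime factors, it equals $l_1\cdots l_k$ with probability $\lambda^{-n}$. Therefore
\[
\lambda^{-n}\,\#\{\text{atypical loops of length }n\}=\sum_{k\le n}\PP\big(l_1\cdots l_k\text{ is atypical and has length }n\big).
\]
Take $\eta'$ small. The terms with $|k-n/b|>\eta'n$ have an exponentially small sum, by Cram\'er's theorem for the lengths of the $l_i$. The remaining terms have an exponentially small sum by \eqref{E:loopwalk}.

By thickness, every $g\in S_n$ equals $b_1\overline l\,b_2$ for some loop $l$ and some $b_1,b_2\in B$. The combing is geodesic, so $l$ has length $n+O(1)$. By \eqref{E:lip}, passing from $\overline l$ to $g$ changes $\|\cdot\|$ and $\|\cdot\|_X^{\st}$ by $O(1)$. Take $c=c_1/3b$. For large $n$, if $g$ lies in the set considered in the theorem, then $l$ is atypical. So this set has exponentially small size compared with $\lambda^n$. Finally, $\#S_n$ is at least a constant times $\lambda^n$, since $v$ can be reached from the initial vertex.
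\end{proof}

\section{Arbitrary Cayley graphs}

In this section, $G$ is generated by a finite symmetric set $S$, and its action on $X$ is nonelementary and acylindrical. Acylindricity means that for each $R'$ there are $L,N$ such that, whenever $d(x,y)\ge L$, at most $N$ elements move both $x$ and $y$ by at most $R'$.

Write $|\cdot|_S$ for word length, $B_n$ for the word ball, and $\Lambda=\max_{s\in S}|s|$. The group is nonamenable, so $\#B_n\le C_0\#S_n$ for some $C_0$. By submultiplicativity, $\#S_n\ge e^{vn}$, where $v>0$ is the exponential growth rate. For each $g\in S_n$ we fix a geodesic word, with prefixes $w_0=1,w_1,\dots,w_n=g$.

\begin{lemma}\label{L:finite}
For every $R'$ there is $L$ with the following property. For every $A$, only finitely many $h\in G$ move a length $L$ subsegment of some $\gamma_u$ into the $R'$-neighborhood of some $\gamma_{u'}$, with $u,u'\in B_A$.
\end{lemma}

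\begin{proof}
Cover these finitely many geodesics by finitely many balls of radius $1$. Record the balls containing the two ends of the subsegment, and balls within $R'$ of their images. If $h_1$ and $h_2$ give the same record, then $h_1^{-1}h_2$ moves two centers, at distance at least $L-2$, by at most $2R'+4$. Now apply acylindricity.
\end{proof}

\subsection{Linear progress}

We first need to know that generic elements move the base point a linear distance. Genericity in arbitrary Cayley graphs has been studied by Choi \cite{Choi} and Ding--Yang \cite{DY}, and we claim no novelty for this step. We include a proof, which uses the insertion method familiar from growth tightness \cite{AL}.

\begin{lemma}\label{L:pieces}
For every $\eta>0$ there is $A$ such that, if a geodesic word for $g\in S_n$ is cut into subwords $u_0,\dots,u_m$, then
\[
\sum_i|u_i|\le|g|+\eta n+A(m+1).
\]
\end{lemma}

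\begin{proof}
Cut the subwords further into pieces of word length at most $l$, so that there are at most $n/l+m+1$ pieces. Join consecutive cut points $w_to$ by translates of the geodesics $\gamma_u$, where $u$ runs over the pieces, and close up with $\gamma_g$. Apply Lemma \ref{L:polygon}, and discard the bands shorter than the constant $L$ of Lemma \ref{L:finite}. The number of bands and the uncovered length are then at most $C(n/l+m+1)$, with $C$ independent of $l$.

If a remaining band joins the pieces starting at times $t$ and $t'$, then $w_t^{-1}w_{t'}$ lies in a finite set depending only on $l$. The word is geodesic, so $|t-t'|\le A'$ for some $A'=A'(l)$.

Let $\beta_i$ be the part of the polygon corresponding to $u_i$. Call a band \emph{internal} if both its intervals lie in $\beta_i$. We may travel along $\beta_i$ and jump across each outermost internal band, at a cost of at most $R$. So $|u_i|$ is at most $R$ times the number of internal bands, plus the length of the part of $\beta_i$ outside them.

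Each point of this part is uncovered, or matched with $\gamma_g$, or matched with some $\beta_j$ with $j\ne i$. Points of the last kind lie on pieces near the two ends of $u_i$, whose total length is at most $2\Lambda(A'+2l)$. Summing over $i$,
\[
\sum_i|u_i|\le|g|+(R+1)C(n/l+m+1)+2\Lambda(A'+2l)(m+1).
\]
It remains to choose $l\ge(R+1)C/\eta$.
\end{proof}

\begin{proposition}\label{P:progress}
There is $\eta>0$ such that the proportion of $g\in S_n$ with $|g|\le\eta n$ decays exponentially.
\end{proposition}

\begin{proof}
Let $\Phi=\{\phi_1^M,\phi_2^M,\phi_3^M\}$ and $\kappa$ be as in (H4), with $M$ large. Given $g\in S_n$, choose $m$ distinct times in $\{1,\dots,n\}$ and cut its word there into $u_0,\dots,u_m$. Put $z_1=u_0$. Inductively choose $f_i\in\Phi$ with
\[
(z_i^{-1}o,f_io)_o\le\kappa,\qquad(f_i^{-1}o,u_io)_o\le\kappa,
\]
and put $z_{i+1}=z_if_iu_i$. Let $g'=z_{m+1}$. Then $g'\in B_{n+bm}$, where $b=\max_\Phi|f|_S$.

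By (H1), we have $(o,z_{i+1}o)_{z_io}\le\kappa+O(\delta)$. Moreover, the segment $[z_io,z_{i+1}o]$ has length at least $|f_i|-2\kappa$, and it passes within $\kappa+O(\delta)$ of $z_if_io$. In particular $|z_{i+1}|\ge|z_i|+1$. Also $(o,z_{i-1}o)_{z_io}$ is large, which forces $(z_{i-1}o,z_{i+1}o)_{z_io}\le\kappa+O(\delta)$.

By (H2), the geodesic $[z_io,g'o]$ begins by following $[z_io,z_{i+1}o]$. It follows that $\gamma_{g'}$ passes within $O(\kappa+\delta)$ of $z_io$ and then of $z_if_io$. Hence $g'$, the integer $\lfloor|z_i|\rfloor$ and the element $f_i$ determine these two points up to an error $O(\kappa+\delta)$. If $M$ is large, acylindricity leaves at most $N$ possibilities for $z_i$, for some constant $N$. The element $g'$ and the $z_i,f_i$ determine all the $u_i$, and hence determine both $g$ and the cut.

Let $\eta<1/4$ be small, and suppose $|g|\le\eta n$. Take $m=\lfloor\zeta n\rfloor$, with $\zeta>0$ small in terms of $\eta$. By Lemma \ref{L:pieces}, all the $|z_i|$ are less than $3\eta n$ when $n$ is large. Counting the pairs formed by $g$ and a cut, we obtain
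\[
\#\{g\in S_n:|g|\le\eta n\}\binom nm\le\#B_{n+bm}\binom{\lceil3\eta n\rceil}{m}(3N)^m .
\]
So the proportion in question is at most $C_0\,(12\,\eta N\,\#B_b)^m$. Since $N$ and $b$ do not depend on $\eta$, this is exponentially small for small $\eta$.
\end{proof}

\subsection{Repeated subwords}

\begin{proof}[Proof of Theorem \ref{T:cayley}]
By Proposition \ref{P:progress}, it suffices to count the $g\in S_n$ with $|g|\ge\eta n$ and $\|g\|_X^{\st}\le\eps n$, for small $\eps$. All constants below are independent of $\eps$.

Write $\gamma=\gamma_g$. For $y\in[0,|g|]$, let $T(y)$ be the first time $t$ with $(w_to,go)_o\ge y$. This Gromov product changes by at most $\Lambda$ at each step. Hence $T$ is nondecreasing, and
\begin{equation}\label{E:time}
T(y_2)-T(y_1)\ge(y_2-y_1)/\Lambda-1\qquad(y_1\le y_2).
\end{equation}
Let $L\ge\Lambda+100\delta$ be an integer as in Lemma \ref{L:finite}, for the constant $R'=R+O(\delta)$ appearing below. Call an integer $y\in[2L,|g|-2L]$ \emph{fast} if $T(y+2L)-T(y-2L)\le A$. These differences sum to at most $4Ln$. So we can choose $A$ such that, for large $n$, all but $|g|/1000$ of the integers in $[0,|g|]$ are fast.

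By (H1), if $y$ is fast, then $\gamma([y-L,y+L])$ is $O(\delta)$-close to a subsegment of $w_a\gamma_u$. Here $a=T(y-2L)$, and $u=w_a^{-1}w_{T(y+2L)}\in B_A$.

Apply Proposition \ref{P:match} with $Y=\Z\cap[0,|g|]$, and round the endpoints as in Remark \ref{R:count}. We get a matching with $q=O(\eps n)$ pairs whose left intervals contain at least $|g|/80$ integers. Call an integer $y$ in a left interval \emph{usable} if it is at distance at least $L$ from the ends of the interval, and both $y$ and its partner $y'$ are fast. For small $\eps$, at least $|g|/100$ integers are usable.

Consider one pair, and let $h$ be an element moving $\gamma(y')$ within $R$ of $\gamma(y)$ for all $y$ in its left interval. If $y$ is usable, then Lemma \ref{L:finite} applies to $w_{T(y-2L)}^{-1}h\,w_{T(y'-2L)}$. So there is a finite set $F$, independent of $g$, with
\[
w_{T(y)}^{-1}\,h\,w_{T(y')}\in F .
\]
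If the pair has usable points, let $y_1\le y_2$ be the extreme ones. Eliminating $h$ gives
\begin{equation}\label{E:repeat}
w_{T(y_1)}^{-1}w_{T(y_2)}\in F\,\big(w_{T(y_2')}^{-1}w_{T(y_1')}\big)^{-1}F^{-1}.
\end{equation}
As the pair varies, the time intervals $[T(y_1),T(y_2)]$ and $[T(y_2'),T(y_1')]$ have disjoint interiors and form unlinked pairs. By \eqref{E:time}, for small $\eps$ the left time intervals have total length at least $c_1n$, where $c_1=\eta/200\Lambda$.

Thus $g$ is determined by three pieces of data: the pattern of time intervals; two elements of $F$ for each pair; and the values of the at most $4q+1$ subwords into which the pattern cuts the complement of the left time intervals. Indeed, these subwords include the right time intervals, so \eqref{E:repeat} recovers the left ones.

The subwords have total length at most $(1-c_1)n$. Choose $v'>v$ with $v'(1-c_1)<v$, and $C$ with $\#B_t\le Ce^{v't}$ for all $t$. By Remark \ref{R:count}, the number of possible $g$ is at most
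\[
e^{\theta(\eps)n}\,(C\,\#F)^{O(\eps n)}\,e^{v'(1-c_1)n}.
\]
For small $\eps$, this is exponentially smaller than $e^{vn}\le\#S_n$.
\end{proof}

\section{Applications}\label{S:apps}

We now prove the remaining statements of the introduction. Note that every loxodromic in an acylindrical action is WPD.

\begin{proof}[Proof of Theorem \ref{T:mcg}]
Let $X$ be the curve graph of $\Sigma$. It is hyperbolic, and its loxodromics are the pseudo-Anosov elements \cite{MM}. The action is acylindrical \cite{Bow}. Reducible elements form a symmetric, conjugation-invariant generating set on which $\tau=0$. So $\red$ is a norm with $\red\ge\|\cdot\|_X$. The claims follow from Theorem \ref{T:walk}, Remark \ref{R:other}, Theorem \ref{T:cayley} and \eqref{E:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bi}]
By definition, $G$ has a nonelementary acylindrical action on a hyperbolic space \cite{Osin}. Translation length is bounded on the conjugates of $S$, so Theorem \ref{T:cayley} and \eqref{E:compare} apply.

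The Coxeter groups in the statement contain rank one isometries of their Davis complexes \cite{CF} and are not virtually cyclic. Hence they are acylindrically hyperbolic \cite[Section 8]{Osin}. For the standard generators, $\|\cdot\|_{\mathrm{bi}}$ is reflection length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:simple}]
Point pushing embeds $G=\pi_1(\Sigma)$ in the mapping class group of $\Sigma$ with one puncture. So $G$ acts acylindrically on the corresponding curve graph $X$. Filling loops give pseudo-Anosov elements \cite{Kra}, and $G$ is not virtually cyclic, so the action is nonelementary \cite[Theorem 1.1]{Osin}. By Theorem \ref{T:walk}, the norm $\|\cdot\|_X$ is unbounded.

Pushing along a simple loop fixes a curve, so $\|\cdot\|_E\ge\|\cdot\|_X$. Since $G$ is hyperbolic, it has a thick geodesic combing for the given generating set, and Theorem \ref{T:thick} applies.
\end{proof}

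\begin{proof}[Proof of Theorem \ref{T:other}]
For (1), let $X$ be the free factor graph. By Bestvina--Feighn \cite{BFe}, it is hyperbolic, fully irreducible elements are loxodromic and WPD, and all other elements have bounded orbits. The action is nonelementary, and $E$ contains the Nielsen generators.

For (2), let $X$ be the fine curve graph. Bowden--Hensel--Webb \cite{BHW} proved that it is hyperbolic and that $\Diff_0(\Sigma)$ contains independent loxodromics $f_1\not\sim f_2$. The set $E$ generates by the fragmentation lemma, and each of its elements fixes a vertex of $X$.

In both cases $\|\cdot\|_E$ is a norm with $\|\cdot\|_E\ge\|\cdot\|_X$, and the result follows from Theorem \ref{T:walk} and Remark \ref{R:other}.
\end{proof}

\end{document}
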